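\documentclass[11pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\def\NN{{\mathbb N}}
\def\ZZ{{\mathbb Z}}
\def\QQ{{\mathbb Q}}
\def\RR{{\mathbb R}}
\def\CC{{\mathbb C}}
\def\kk{{\mathfrak k}}
\def\mm{{\mathfrak m}}
\def\cA{{\mathcal A}}
\def\cB{{\mathcal B}}
\def\cE{{\mathcal E}}
\def\cP{{\mathcal P}}
\def\cS{{\mathcal S}}
\DeclareMathOperator{\ord}{ord}
\let\phi=\varphi

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Definition}[Theorem]{Definition}

\begin{document}

\title[Valuation semigroups in dimension three and higher]{Valuation semigroups of regular local rings of dimension three and higher}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The semigroups of valuations dominating a regular local ring of dimension two are described by inequalities which do not depend on the ring. We prove that no such description exists in any higher dimension. To each system of polynomial equations over $\ZZ$ we attach a computable finite set of numerical semigroups, one of which occurs on $\kk[[x,y,z]]$, for an infinite field $\kk$, if and only if the system has a solution in $\kk$. Thus the semigroups detect the characteristic of $\kk$, and they determine $\kk$ if it is a number field. Recognizing the semigroups of space curve branches over $\kk$ is equivalent to Hilbert's tenth problem over $\kk$.
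\end{abstract}

\maketitle

\section{Introduction}

Let $(R,\mm_R)$ be a Noetherian local domain, and let $\nu$ be a valuation of its quotient field which dominates $R$. The values taken on $R$ form a semigroup
$$
S^R(\nu)=\nu(R\setminus\{0\}).
$$
We call the semigroups which arise in this way the {\it valuation semigroups} of $R$.

The subject of this paper is the problem of finding the valuation semigroups of a regular local ring. We prove that in every dimension $n\ge 3$ it contains the problem of deciding which systems of polynomial equations have a solution in the residue field (Theorem \ref{Main}). This is already true for subsemigroups of $\NN$.

In dimension two the problem has a complete solution, due to Spivakovsky \cite{S} for an algebraically closed residue field and to Cutkosky and Vinh \cite{CV} in general. By Theorem 1.2 of \cite{CV}, the valuation semigroups are those with a sequence of generators $\beta_0,\beta_1,\ldots$ such that $\beta_{i+1}>\overline n_i\beta_i$ for $i\ge1$, where $\overline n_i$ is the index of the group generated by $\beta_0,\ldots,\beta_{i-1}$ in the group generated by $\beta_0,\ldots,\beta_i$. The ring does not appear in this criterion. All regular local rings of dimension two have the same valuation semigroups, whatever their characteristic or residue field.

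The general classification problem was raised by Cutkosky and Teissier \cite{CT1}. Bounds on growth are proven in \cite{CDK} and \cite{CT2}, and these papers also show that the generators can behave very irregularly in dimension three or more. Moghaddam \cite{Mo} realizes a class of semigroups on polynomial rings. Kashcheyeva \cite{K1}, \cite{K2} constructs generating sequences on regular local rings of dimension three, with the aim of understanding their semigroups. There is a parallel problem for curves. The semigroups of plane branches are known \cite{Br}, \cite{T1}. The problem of characterizing the semigroups of branches in three-space is discussed by Castellanos \cite{Ca}, and is stated as open by Montgomery \cite{Mon}, who solves it in multiplicity four.

Our main theorem applies to both problems. It is proven in Section \ref{Equations}, and the terms in it are recalled in Section \ref{Prel}.

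\begin{Theorem}\label{Main}
Suppose that $n\ge 3$ and that $\cE$ is a finite system of polynomial equations with integer coefficients. Then there is a finite set $\cS$ of numerical semigroups, computed by an algorithm from $n$ and $\cE$, with the following property. Let $R$ be any regular local ring of dimension $n$ which contains a field and has an infinite residue field $\kk$. Then the following are equivalent.
\begin{enumerate}
\item[1)] $\cE$ has a solution in $\kk$.
\item[2)] Some member of $\cS$ is the semigroup of a branch in $n$-space over $\kk$.
\item[3)] Some member of $\cS$ is the semigroup of a divisorial valuation dominating $R$.
\item[4)] Some member of $\cS$ is the semigroup of a valuation dominating $R$.
\end{enumerate}
Further, if a member of $\cS$ is a valuation semigroup of any Noetherian local domain of embedding dimension at most $n$, then $\cE$ has a solution in the residue field of that domain.
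\end{Theorem}

No condition is placed on the residue field of the valuation in 4). If we allow an open subset of the variety defined by $\cE$ to be chosen, one semigroup is enough. The next theorem and its corollaries are proven in Section \ref{Fields}.

\begin{Theorem}\label{Single}
Suppose that $n\ge3$ and that $C$ is a domain which is finitely generated over $\ZZ$. Then there are a numerical semigroup $S$ and a nonzero element $g\in C$ such that the following hold for all $R$ and $\kk$ as in Theorem \ref{Main}.
\begin{enumerate}
\item[1)] If there is a homomorphism $C[1/g]\rightarrow\kk$, then $S$ is a valuation semigroup of $R$, and is the semigroup of a branch in $n$-space over $\kk$.
\item[2)] If $S$ is a valuation semigroup of $R$, or the semigroup of a branch in $n$-space over $\kk$, then there is a homomorphism $C\rightarrow\kk$.
\end{enumerate}
\end{Theorem}

So in dimension three or more there is no criterion, like that of \cite{CV}, which involves the semigroup alone.

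\begin{Corollary}\label{Detect}
Fix $n\ge 3$, and consider the rings $R$ of Theorem \ref{Main}.
\begin{enumerate}
\item[1)] For each prime $p$ there is a numerical semigroup which is a valuation semigroup of $R$ if and only if $\kk$ has characteristic $p$.
\item[2)] For each number field $\kk_0$ there is a numerical semigroup which, when $\kk$ has characteristic zero, is a valuation semigroup of $R$ if and only if $\kk_0$ embeds in $\kk$.
\item[3)] If two such rings have the same valuation semigroups, then the same systems of equations over $\ZZ$ are solvable in their residue fields. If the residue fields are number fields, they are isomorphic.
\end{enumerate}
\end{Corollary}

By Hilbert's tenth problem over a field $\kk$ we mean the problem of deciding whether a finite system of polynomial equations with integer coefficients has a solution in $\kk$.

\begin{Corollary}\label{Decide}
Suppose that $\kk$ is an infinite field and $n\ge3$. Deciding whether a numerical semigroup is the semigroup of a branch in $n$-space over $\kk$ is Turing equivalent to Hilbert's tenth problem over $\kk$. If the latter is undecidable, then no algorithm decides whether a numerical semigroup is a valuation semigroup of $\kk[[x_1,\ldots,x_n]]$.
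\end{Corollary}

Hilbert's tenth problem over $\QQ$ is shown to be undecidable in the recent preprint \cite{O}. Granting that result, which is used nowhere else in this paper, no algorithm recognizes the valuation semigroups of $\QQ[[x,y,z]]$. Example \ref{ExUnd} gives a field for which undecidability is elementary.

We point out the limits of these results. Our construction of valuations requires that $R$ contain a field and that $\kk$ be infinite, although the last statement of Theorem \ref{Main} requires neither. The bound on the embedding dimension is essential, since every numerical semigroup occurs on its own semigroup ring.

The proof has two parts. The first obtains equations from gaps. If two products have the same value $\gamma$, and $\gamma+1$ and $\gamma+2$ are not in the semigroup, then the products are proportional to second order. Enough such coincidences express any system of equations. The idea of building addition and multiplication from coincidences goes back to von Staudt, and underlies the universality theorems of Mn\"ev \cite{Mn} and Vakil \cite{V}. Residue field extensions are controlled by making the semigroup nearly as large as the Hilbert function bound of \cite{CDK} allows. A different example of a semigroup which forbids residue field extension is Example 1.4 of \cite{CV}.

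The second part is the main one. Using only three variables, we must produce arbitrarily many elements with prescribed expansions, while keeping the gaps near their products. This is done in Theorem \ref{Realize}. We place the expansions on a complete intersection curve $B$ in a space of large dimension, and project $B$ to a plane curve $f=0$. We then make $f$ approximate a section $\psi$ on $B$ which separates the singularities of the projection. As a result, all linear forms on $B$ become initial forms of polynomials in three variables after multiplication by one prime element $F$. Raising the value of $F$ then displays the linear and quadratic forms on $B$ in separate intervals of the semigroup. These steps are modeled on the augmented valuations of MacLane \cite{M} and the deformations of graded rings of Teissier \cite{T2}. Relations which are not monic, like the one defining $F$, also appear in \cite{K1}.

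\section{Preliminaries}\label{Prel}

A {\it numerical semigroup} is a subsemigroup of $\NN=\{0,1,2,\ldots\}$ which contains $0$ and has finite complement. It is given to an algorithm by listing its complement. A valuation dominating a regular local ring of dimension $n$ is {\it divisorial} if its residue field has transcendence degree $n-1$ over the residue field of the ring.

We write $\ord$ for the order of a series in $\kk((t))$, and $O(t^v)$ for a series of order at least $v$. For $\xi=(\xi_1,\ldots,\xi_n)$ with $\xi_i\in t\kk[[t]]$, let $S(\xi)$ be the set of orders of the nonzero elements of $\kk[[\xi_1,\ldots,\xi_n]]$. All of these orders are attained by polynomials in $\xi$. We call $\xi$ a {\it branch in $n$-space} over $\kk$ if $S(\xi)$ is a numerical semigroup.

\begin{Lemma}\label{Ranks}
Suppose that $S$ is a numerical semigroup with least positive element $e$, which contains all integers greater than or equal to $c\ge1$. Let $m=c+e$.
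\begin{enumerate}
\item[1)] A subsemigroup of $\NN$ which agrees with $S$ on $[0,m)$ is equal to $S$.
\item[2)] The condition $S(\xi)=S$ is equivalent to prescribing the ranks of finitely many matrices, whose entries are polynomials over $\ZZ$ in the coefficients of $\xi$ modulo $t^m$. The matrices and the ranks are computed from $S$ and $n$, and do not depend on $\kk$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The subsemigroup in 1) contains $e$ and $c,\ldots,c+e-1$, hence every integer from $c$ on. For $\gamma\le m$, the number $|S(\xi)\cap[0,\gamma)|$ is the dimension of the span in $\kk[t]/(t^\gamma)$ of the monomials in $\xi$ of degree less than $m$. Thus 2) follows from 1).
\end{proof}

\begin{Lemma}\label{Divisorial}
Suppose that $R$ is a regular local ring of dimension $n$ which contains a field and has residue field $\kk$. Then the semigroup $S$ of any branch $\xi$ in $n$-space over $\kk$ is the semigroup of a divisorial valuation dominating $R$.
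\end{Lemma}

\begin{proof}
Identify $\hat R$ with $\kk[[X_1,\ldots,X_n]]$. We may assume that $\xi_1\ne0$. The homomorphism
$$
\hat R\rightarrow\kk[[t,Y_2,\ldots,Y_n]],\qquad X_1\mapsto\xi_1,\quad X_i\mapsto\xi_i+Y_i\quad(i\ge2)
$$
is finite, and so is injective, as both rings are domains of dimension $n$. Let $m$ be as in Lemma \ref{Ranks}. Let $\nu$ be the restriction of the monomial valuation which gives $t$ the value $1$ and each $Y_i$ the value $m$. The monomial valuation is divisorial and the extension is finite, so $\nu$ is divisorial on $\hat R$. The image of $h\in\hat R$ differs from $h(\xi)$ by an element of value at least $m$. Hence $S^{\hat R}(\nu)=S$ by Lemma \ref{Ranks}. Every element of $\hat R$ is congruent to elements of $R$ modulo elements of arbitrarily large value. So the restriction of $\nu$ to $R$ has the same semigroup and the same residue field.
\end{proof}

In the next definition $n\ge3$, and $N,N_0,e,\gamma_4,\ldots,\gamma_n$ are positive integers with $15<\gamma_4<\cdots<\gamma_n<e$. When $n=3$ this means that $15<e$.

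\begin{Definition}\label{Tight}
A subsemigroup $S$ of $\NN$ is tight, with respect to these integers, if
\begin{enumerate}
\item[1)] $e$ is the least positive element of $S$, and $S$ contains
$$
0,\quad e+7,\quad e+14,\quad e+\gamma_4,\ \ldots,\ e+\gamma_n,\quad 2e+15;
$$
\item[2)] $2\,|S\cap[0,(N+1)e)|>\binom{N+N_0+n}{n}$.
\end{enumerate}
\end{Definition}

Since $e+7$ and $2e+15$ are relatively prime, a tight semigroup is a numerical semigroup. There are only finitely many of them, and they can be listed.

\begin{Lemma}\label{Forced}
Suppose that $R$ is a Noetherian local domain of embedding dimension at most $n$, dominated by a valuation $\nu$ such that $S=S^R(\nu)$ is tight.
\begin{enumerate}
\item[1)] If $g,h\in R$ have the same value $\gamma\le N_0e$, then $\nu(g-ch)>\gamma$ for some unit $c$ of $R$.
\item[2)] There are $x,y,z\in R$, of values $e$, $e+7$, $e+14$, such that $\nu(xz-y^2)=2e+15$.
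\end{enumerate}
\end{Lemma}

\begin{proof}
Let $\cP_\gamma$ be the ideal of elements of value at least $\gamma$. For 1) we must show that the $R/\mm_R$-vector space $\cP_\gamma/\cP_{\gamma+1}$ has dimension one. Suppose that its dimension is at least two. Multiplication by an element of value $s$ embeds it in $\cP_{\gamma+s}/\cP_{\gamma+s+1}$. Using all $s\in S\cap[0,(N+1)e)$, we see that $R/\cP_{(N+N_0+1)e}$ has length at least $2\,|S\cap[0,(N+1)e)|$. But this ring is a quotient of $R/\mm_R^{N+N_0+1}$, whose length is at most $\binom{N+N_0+n}{n}$. This contradicts tightness.

For 2), choose $x,y,z,x_4,\ldots,x_n\in R$ of values $e,e+7,e+14,e+\gamma_4,\ldots,e+\gamma_n$. These values are distinct and less than $2e$, while $\mm_R^2\subset\cP_{2e}$. So the chosen elements give a basis of $\mm_R/\mm_R^2$, and every element of $\mm_R\setminus\mm_R^2$ has value less than $2e$. An element $h$ of value $2e+15$ is thus congruent modulo $\mm_R^3\subset\cP_{3e}$ to a quadratic form in them, whose coefficients are units or zero. The monomials $x^2,xy,xz,y^2$ have values $2e$, $2e+7$, $2e+14$, $2e+14$. All other quadratic monomials have value greater than $2e+15$. Hence $x^2$ and $xy$ do not occur, and $\nu(c_1xz+c_2y^2)=2e+15$ for some units $c_1,c_2$. Replace $z$ with $-c_1z/c_2$.
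\end{proof}

\section{A curve with prescribed expansions}\label{Curve}

In this section and the next, $\kk$ is an infinite field, $r\ge3$ and $L>30$ are integers, and $\phi_0,\ldots,\phi_{r-1}\in\kk[t]$ are nonzero polynomials of degree less than $L/2$ such that
\begin{equation}\label{jets}
\phi_0=1,\qquad\phi_1=t^7,\qquad\phi_2=t^{14}+t^{15},\qquad\phi_i(0)=0\ \mbox{ for }i\ge3.
\end{equation}
Let $a\ge3L+3$ be a multiple of $3$, and set
$$
d=\frac{a^{r-1}}{3},\qquad\mu=\frac da.
$$
Grade the polynomial ring $\kk[u_0,\ldots,u_{r-1},\tau]$ by $\deg u_i=1$ and $\deg\tau=3$. We write $x,y,z$ for $u_0,u_1,u_2$, and $p$ for the point $(1:0:\cdots:0)$ of its Proj. The variable $\tau$ will supply a local parameter at $p$. Its degree is chosen so that it does not occur in linear or quadratic forms.

\begin{Lemma}\label{Bertini}
There are forms $q_1,\ldots,q_{r-1}$ of degree $a$ such that the ring
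$$
\cA=\kk[u_0,\ldots,u_{r-1},\tau]/(q_1,\ldots,q_{r-1})
$$
and $B={\rm Proj}\,\cA$ have the following properties.
\begin{enumerate}
\item[1)] $\cA$ is a normal two dimensional domain, free of rank $d$ over $\kk[x,z]$, and $B$ is a smooth geometrically integral curve.
\item[2)] $p\in B$, the function $t=\tau/x^3$ is a local parameter at $p$, and the expansion of $u_i/x$ at $p$ is congruent to $\phi_i$ modulo $t^L$.
\item[3)] $p$ is the only geometric point of $B$ at which $y=z=0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $J$ be the space of forms $q$ of degree $a$ with $q(\phi_0,\ldots,\phi_{r-1},t)\equiv0$ modulo $t^L$. We take general elements $q_i$ of $J$. They can be chosen over $\kk$, since $\kk$ is infinite.

If $w$ is any variable other than $x$, then $J$ contains all multiples of $w^L$ of degree $a$, and $a-L\deg w\ge3$. In particular $J$ contains a power of $w$, so $p$ is its only base point. The loci $x=z=0$ and $y=z=0$ have dimension $r-2$. Hence $B$ misses the first, and meets the second only at $p$. So $B$ lies in the union of the charts $x\ne0$ and $z\ne0$, which are affine spaces of dimension $r$.

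On the chart $z\ne0$, the system $J$ contains all affine linear functions. On the part of the chart $x\ne0$ where $w\ne0$, it contains a fixed unit times all affine linear functions. Thus $J$ generates the first order jets at every point of these charts other than $p$. By Bertini's theorem, which holds for such systems in every characteristic, $B\setminus\{p\}$ is smooth of dimension one.

On the chart $x\ne0$, the system $J$ contains the functions $u_i-\phi_i(\tau)$ for $1\le i\le r-1$. Their differentials at $p$ are independent, and cut out the tangent line of the arc $(\phi_1,\ldots,\phi_{r-1},t)$. The differential of every element of $J$ vanishes on this line. So $B$ is smooth at $p$, with local parameter $t=\tau/x^3$. The homomorphism to $\kk[t]/(t^L)$ defined by the arc factors through $\mathcal O_{B,p}$ and sends $t$ to $t$. This proves 2).

Now $\cA$ is a complete intersection with system of parameters $x,z$, so it is free over $\kk[x,z]$. Its Hilbert series shows that the rank is $a^{r-1}/3$. It is smooth away from the vertex, since it becomes a Laurent polynomial ring over a chart of $B$ on inverting $x$ or $z$. Thus $\cA$ is normal by Serre's criterion. It has no nontrivial idempotents, so it is a domain. The same argument applies over $\overline\kk$.
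\end{proof}

For $h\in\cA_m$, let $\overline h\in\kk[[t]]$ be the expansion of $h/x^m$ at $p$. This defines a ring homomorphism $\cA\rightarrow\kk[[t]]$. The map $(x:z):B\rightarrow\mathbb P^1$ has degree $d$, so $\mathcal O_B(1)$ is a line bundle of degree $d$. Hence
\begin{equation}\label{bezout}
0\le\ord\overline h\le md\qquad\mbox{for }0\ne h\in\cA_m.
\end{equation}
Let $A=\kk[x,y,z]$ be the subalgebra of $\cA$ generated by $x,y,z$.

\begin{Lemma}\label{Plane}
$A=\kk[X,Y,Z]/(f)$, where $f$ is a form of degree $d$ which is monic in $Y$. The element $c_0=\frac{\partial f}{\partial Y}(x,y,z)$ of $A_{d-1}$ is not zero, and $c_0\cA\subset A$.
\end{Lemma}

\begin{proof}
The functions $y/x$ and $z/x-(y/x)^2$ have orders $7$ and $15$ at $p$. So the place which $p$ induces on the field $\kk(y/x,z/x)$ has ramification index and residue degree one in $\kk(B)$. By 3) of Lemma \ref{Bertini}, no other point of $B$ lies over this place. Thus $\kk(B)=\kk(y/x,z/x)$, and $A$ and $\cA$ have the same quotient field. We take for $f$ the minimal polynomial of $y$ over $\kk(x,z)$.

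The derivative of $\overline z=t^{14}+t^{15}+O(t^L)$ is nonzero in every characteristic. So $\kk(B)$ is separable over $\kk(z/x)$, and $c_0\ne0$. The derivative of the minimal polynomial of a separable integral generator over a normal domain multiplies the integral closure into the ring generated by that element (Theorem 12.1.1 of \cite{HS}). This gives $c_0\cA\subset A$.
\end{proof}

Fix a linear form $\ell$ in $x$ and $z$ which lies in no minimal prime of $xc_0\cA$. Since $\cA$ is Cohen--Macaulay, $\ell$ is a nonzerodivisor modulo $x^jc_0$ for all $j\ge0$.

\begin{Lemma}\label{Separate}
Suppose that $\beta\ge d+(r-1)a$. Then there is $\psi\in\cA_\beta$ such that $A[\psi]_m=\cA_m$ for all $m\ge\mu\beta+2d$.
\end{Lemma}

\begin{proof}
Let $\Lambda=\cA/(c_0,\ell-1)$ be the coordinate ring of the divisor of $c_0$ on $B$, and let $\Lambda_0$ be the image of $A$ in $\Lambda$. The kernel of $\cA_m\rightarrow\Lambda$ is $c_0\cA_{m-d+1}$, which is contained in $A$. The rings $\cA/(c_0,\ell)$ and $A/(c_0,\ell)$ are Artinian graded complete intersections, with socle degrees $(r-1)a+d-r-3$ and $2d-3$. Hence $\cA_m$ maps onto $\Lambda$ for $m\ge\beta$, and $A_m$ maps onto $\Lambda_0$ for $m\ge2d$.

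Since $B$ is smooth, $\Lambda\otimes\overline\kk$ is a product of rings of the form $\overline\kk[t]/(t^i)$, and so is generated by one element. Being a generator is an open condition and $\kk$ is infinite. So there is $\psi\in\cA_\beta$ whose image $\psi_0$ generates $\Lambda$ over $\kk$. We claim that
\begin{equation}\label{span}
\Lambda=\Lambda_0+\Lambda_0\psi_0+\cdots+\Lambda_0\psi_0^{\mu-1}.
\end{equation}

To prove this we may extend $\kk$ to $\overline\kk$. By Nakayama's lemma it is enough to show that $\dim\Lambda/\mathfrak n\Lambda\le\mu$ for each maximal ideal $\mathfrak n$ of $\Lambda_0$. The ideal $\mathfrak n$ contains the images of two independent linear forms $\ell_1,\ell_2$ in $x,y,z$. The ring $\cA/(\ell_1,\ell_2)$ has dimension at most one, because $\cA/(x,y,z)$ is Artinian. So $\ell_1$, $\ell_2$ and $r-2$ general linear combinations of the $q_i$ form a regular sequence in the polynomial ring. The quotient by this sequence has Hilbert series
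$$
\frac{(1-s^a)^{r-2}}{(1-s)^{r-2}(1-s^3)}.
$$
As $3$ divides $a$, its graded pieces of large degree have dimension $a^{r-2}/3=\mu$. They map onto $\Lambda/\mathfrak n\Lambda$. This proves (\ref{span}).

If $m\ge\mu\beta+2d$, it follows that $\sum_{i<\mu}A_{m-i\beta}\psi^i$ maps onto $\Lambda$. Since the kernel of $\cA_m\rightarrow\Lambda$ lies in $A$, the lemma is proven.
\end{proof}

\section{The construction}\label{Construction}

We now transfer the linear and quadratic forms on $B$ to a branch in $n$-space. It is essential that the integers in the following theorem depend neither on the field nor on the polynomials $\phi_i$.

\begin{Theorem}\label{Realize}
From integers $n\ge3$, $r\ge3$ and $L>30$ one can compute integers $N,N_0,e,\gamma_4,\ldots,\gamma_n$ as in Definition \ref{Tight}, and a positive integer $\Theta$ with $2\Theta+2e+L\le N_0e$, such that the following holds. Suppose that $\kk$ and $\phi_0,\ldots,\phi_{r-1}$ are as in Section \ref{Curve}, and let $W$ be the $\kk$-span of all products $\phi_i\phi_j$. Then there is a branch in $n$-space over $\kk$ whose semigroup $S$ has these properties.
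\begin{enumerate}
\item[1)] $S$ is tight.
\item[2)] $\Theta+e+\ord\phi_i\in S$ for all $i$.
\item[3)] If $j\in\{1,2\}$, $0\le v<L$ and $j\Theta+2e+v\in S$, then $v$ is the order of an element of $W$.
\end{enumerate}
\end{Theorem}

The proof occupies the rest of this section. We begin by choosing the integers. For $a$, $d$ and $\mu$ as in Section \ref{Curve}, set
$$
b=\left\lceil\frac d{2n}\right\rceil,\qquad\beta=d+b,\qquad\sigma=\mu\beta+2d,
$$
$$
D=d(b-1),\qquad N=(\beta+1)(b-1),\qquad N_0=2\sigma+3.
$$
As $a\rightarrow\infty$ we have $b/a\rightarrow\infty$ and $N/D\rightarrow1+\frac1{2n}$. We also have $N_0/D\rightarrow0$, because $\mu=d/a$. Since $(1+\frac1{2n})^n<2$, we can fix the least admissible $a$ for which
\begin{equation}\label{choice}
b\ge(r-1)a,\qquad N_0\le D,\qquad(N+N_0)^n<2D^n.
\end{equation}
Now set
$$
K=dN(\sigma+1),\qquad M=3K,\qquad\gamma_i=(N+1)^{i-3}M\quad(4\le i\le n),
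$$
$$
E=(N+1)^{n-2}M,\qquad e=2E,\qquad\Theta=e\sigma+M.
$$
We have $L\le K$, $Nd^2\le K$ and $N\ge3$. Thus $2M+L<E$, and so $2\Theta+2e+L<N_0e$.

Take $\cA,A,f,c_0,\ell$ and $\psi$ from Section \ref{Curve}. Let $\cB=\cA[T,X_4,\ldots,X_n]$ be a polynomial ring over $\cA$, graded by $\deg T=\beta+1$ and $\deg X_i=1$. Define
$$
c=x^{\sigma-\beta-d}c_0,\qquad F=\ell^\sigma-cT.
$$
Then $c\cA\subset A$, and $F$ is homogeneous of degree $\sigma$. Extend $h\mapsto\overline h$ to a ring homomorphism $\cB\rightarrow\kk((t))$ by sending $X_i$ to $t^{\gamma_i}$ and $T$ to
$$
\theta=\frac{\overline\ell^{\,\sigma}-t^M}{\overline c}.
$$
Thus $\overline F=t^M$. Since $\overline c=\overline c_0$ has order at most $d^2$ by (\ref{bezout}), we have
\begin{equation}\label{poles}
\ord\overline G\ge-md^2\qquad\mbox{for all }G\in\cB_m.
\end{equation}

\begin{Lemma}\label{Orders}
Suppose that $G\in\cB$ is nonzero and homogeneous of degree at most $N$. Then $-K\le\ord\overline G<E$. If $\deg G=j\sigma+2$ and $\ord\overline G=jM+v$, with $j\in\{1,2\}$ and $0\le v<L$, then $v$ is the order of an element of $W$.
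\end{Lemma}

\begin{proof}
We first note that $F$ generates the kernel of the substitution $T=\ell^\sigma/c$ on $\cA[T]$. Indeed, if a polynomial is in the kernel, then its leading coefficient times a power of $\ell$ is divisible by $c$. So the leading coefficient is divisible by $c$, and subtracting a multiple of $F$ lowers the degree in $T$.

Suppose that $G\in\cA[T]$. Write $G=F^kG'$, where $F$ does not divide $G'$. Let $i\le N$ be the degree of $G'$ in $T$. Then $c^iG'$ is a polynomial in $cT$ over $\cA$. Replacing $cT$ with $\ell^\sigma$ gives a nonzero homogeneous element $G''$ of $\cA$, of degree at most $N+N\sigma$. By (\ref{bezout}), $0\le\ord\overline{G''}\le K<M$. Further, $\overline c^{\,i}\,\overline{G'}\equiv\overline{G''}$ modulo $t^M$, and $0\le\ord\overline c^{\,i}\le K$. Hence
\begin{equation}\label{layer}
|\ord\overline G-kM|\le K.
\end{equation}

In general write $G=\sum_\alpha G_\alpha X_4^{\alpha_4}\cdots X_n^{\alpha_n}$, with $G_\alpha\in\cA[T]$ and $0\le\alpha_i\le N$. The numbers $\sum\alpha_i\gamma_i$ are distinct multiples of $(N+1)M$, and are at most $E-(N+1)M$. By (\ref{layer}), the orders of the $\overline G_\alpha$ with $G_\alpha\ne0$ lie in the interval $[-K,NM+K]$, whose length is less than $(N+1)M$. So the images of the nonzero terms have distinct orders, and $-K\le\ord\overline G<E$.

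Now assume that $\deg G=j\sigma+2$ and $\ord\overline G=jM+v$. Since $2M+L<(N+1)M-K$, this order is attained by the term with $\alpha=0$. Write that term as $F^kG'$, as above. Then $k=j$ by (\ref{layer}), since $K+L<M$. So $G'$ has degree two, and is a quadratic form in $u_0,\ldots,u_{r-1}$. Its image has order $v<L$, and is congruent modulo $t^L$ to an element of $W$.
\end{proof}

We can now define the branch. We have $f(1,\overline y,\overline z)=0$, and $\frac{\partial f}{\partial Y}(1,\overline y,\overline z)=\overline c_0$ has order at most $d^2$. Also $\overline\psi+t^e\theta\in\kk[[t]]$ and $eb>2d^2$. By Newton's lemma there is a series $\delta=O(t^{eb-d^2})$ such that
$$
f(1,\overline y+\delta,\overline z)=t^{eb}(\overline\psi+t^e\theta).
$$
Set
$$
\xi=\left(t^e,\ t^e(\overline y+\delta),\ t^e\overline z,\ t^{e+\gamma_4},\ \ldots,\ t^{e+\gamma_n}\right).
$$
Since $f$ is a form of degree $d$,
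\begin{equation}\label{fvalue}
f(\xi_1,\xi_2,\xi_3)=t^{e\beta}(\overline\psi+t^e\theta).
\end{equation}

Each $h\in\kk[X,Y,Z,X_4,\ldots,X_n]$ has a unique expansion $h=\sum h_{ij}f^i$, in which $h_{ij}$ is a form of degree $j$ whose degree in $Y$ is less than $d$. We identify $h_{ij}$ with its image in $A[X_4,\ldots,X_n]\subset\cB$, and define
$$
h^\sharp=\sum h_{ij}(\psi+T)^i\in\cB,\qquad w(h)=\min\{j+i\beta\mid h_{ij}\ne0\}.
$$
The map $h\mapsto h^\sharp$ is a linear bijection onto $A[X_4,\ldots,X_n][\psi+T]$. The element $\psi+T$ is not homogeneous, as $\psi$ has degree $\beta$ and $T$ has degree $\beta+1$.

\begin{Lemma}\label{Initial}
Suppose that $h\ne0$. Let $w=w(h)$, let $G$ be the nonzero homogeneous component of $h^\sharp$ of least degree, and let $m=\deg G$. Then
$$
\ord h(\xi)\ge ew\qquad\mbox{and}\qquad w\le m\le w+\frac w\beta.
$$
If $w\le\beta(b-1)$, then $m\le N$ and $\ord h(\xi)=em+\ord\overline G$.
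\end{Lemma}

\begin{proof}
The part of $h_{ij}(\psi+T)^i$ of degree $k$ in $T$ is homogeneous of degree $j+i\beta+k$. So $m\ge w$. Let $k$ be the largest $i$ such that $h_{ij}\ne0$ for $j=w-i\beta$. Then $k\le w/\beta$. The coefficient of $T^k$ in the component of $h^\sharp$ of degree $w+k$ is $h_{k,w-k\beta}$, which is not zero. So $m\le w+w/\beta$.

Let $h^\sharp_k$ be the component of $h^\sharp$ of degree $k$. By (\ref{fvalue}),
\begin{align*}
h(\xi)&=\sum_{i,j}t^{e(j+i\beta)}\left(\overline{h_{ij}}+O(t^{eb-d^2})\right)(\overline\psi+t^e\theta)^i\\
&=\sum_{k\ge m}t^{ek}\,\overline{h^\sharp_k}+O(t^{e(w+b)-d^2}).
\end{align*}
The first line shows that $\ord h(\xi)\ge ew$.

Suppose that $w\le\beta(b-1)$. Then $m\le w+b-1\le N$. By Lemma \ref{Orders}, the term with $k=m$ in the second line has order less than $em+E$. By (\ref{poles}), the terms with $k>m$ have order at least $(m+1)(e-d^2)\ge em+E$. The error term has order at least $e(m+1)-d^2\ge em+E$. The formula follows.
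\end{proof}

\begin{proof}[Proof of Theorem \ref{Realize}]
Let $S=S(\xi)$. Since $\ord\delta\ge L$, the coordinates of $\xi$ have orders $e,e+7,e+14,e+\gamma_4,\ldots,e+\gamma_n$, and $\xi_1\xi_3-\xi_2^2$ has order $2e+15$. This gives 1) of Definition \ref{Tight}, and shows that $\xi$ is a branch.

Let $h$ be a nonzero polynomial of degree at most $D$. Then $h_{ij}\ne0$ only if $j+id\le D$, so $w(h)\le\beta D/d=\beta(b-1)$. By Lemmas \ref{Orders} and \ref{Initial}, $\ord h(\xi)<(N+1)e$. The polynomials of degree at most $D$ therefore give $\binom{D+n}{n}$ distinct elements of $S\cap[0,(N+1)e)$. By (\ref{choice}),
$$
\binom{N+N_0+n}{n}\Big/\binom{D+n}{n}=\prod_{i=1}^n\frac{N+N_0+i}{D+i}\le\left(\frac{N+N_0}{D}\right)^n<2.
$$
So $S$ is tight.

To prove 2), let $u$ be one of the $u_i$. By Lemma \ref{Separate} we can write $\ell^\sigma u=\sum_kg_k\psi^k$ with $g_k\in A_{\sigma+1-k\beta}$. Both $cu$ and $cu\psi$ lie in $A$. So there is a polynomial $h$ with
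$$
h^\sharp=\sum_kg_k(\psi+T)^k-cu(\psi+T)+cu\psi.
$$
The component of least degree of this element is $\ell^\sigma u-cuT=Fu$, of degree $\sigma+1$. Thus $w(h)\le\sigma+1\le N_0\le\beta(b-1)$. By Lemma \ref{Initial},
$$
\ord h(\xi)=e(\sigma+1)+M+\ord\overline u=\Theta+e+\ord\phi_i.
$$

To prove 3), suppose that $h$ is a polynomial with
$$
\ord h(\xi)=j\Theta+2e+v=e(j\sigma+2)+jM+v.
$$
This is less than $N_0e$, so $w(h)<N_0\le\beta(b-1)$. By Lemma \ref{Initial} it also equals $em+\ord\overline G$, where $G$ is nonzero and homogeneous of degree $m\le N$. Both $jM+v$ and $\ord\overline G$ lie in the interval $[-K,E)$, whose length is less than $e$. Hence $m=j\sigma+2$ and $\ord\overline G=jM+v$. Lemma \ref{Orders} completes the proof.
\end{proof}

\section{Valuation semigroups and polynomial equations}\label{Equations}

This section is devoted to the proof of Theorem \ref{Main}. We first put the system $\cE$ in a multiplicative form.

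\begin{Lemma}\label{Normal}
From $\cE$ one can compute an integer $q\ge1$ and a finite list of congruences
\begin{equation}\label{cong}
\prod_{s=1}^3(1+\lambda_{i_s}t)\equiv\prod_{s=1}^3(1+\lambda_{i'_s}t)\pmod{t^\kappa},
\end{equation}
with $0\le i_s,i_s'\le q$ and $\kappa\in\{2,3\}$, such that for every field $\kk$ the following holds. The system $\cE$ has a solution in $\kk$ if and only if the congruences have a solution $\lambda_0,\ldots,\lambda_q\in\kk$ with $\lambda_0=0$ and $\lambda_1=1$.
\end{Lemma}

\begin{proof}
Move the terms with negative coefficients to the other side of each equation, and introduce an unknown for each intermediate result. This reduces $\cE$ to equations $\lambda_i+\lambda_j=\lambda_k$ and $\lambda_i\lambda_j=\lambda_k$, with $\lambda_0=0$ and $\lambda_1=1$. An equation of the first kind is the congruence with indices $(i,j,0)$ and $(k,0,0)$ and with $\kappa=2$. For one of the second kind, add unknowns $\lambda_{i'}=\lambda_i+\lambda_j$ and $\lambda_{k'}=\lambda_k+1$. Then
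$$
(1+\lambda_it)(1+\lambda_jt)(1+\lambda_{k'}t)-(1+\lambda_kt)(1+t)(1+\lambda_{i'}t)\equiv(\lambda_i\lambda_j-\lambda_k)t^2\pmod{t^3},
$$
so it is expressed by a congruence with $\kappa=3$.
\end{proof}

We attach to these congruences a finite set of symbols called {\it blocks}, each with a set of indices:
\begin{enumerate}
\item[] a block $O$, with indices $0,1,2$;
\item[] for $0\le i\le q$, a block $P_i$, with indices $0,1$;
\item[] for $2\le i\le q$, a block $H_i$, with indices $0,1,2$;
\item[] for each congruence (\ref{cong}), blocks $Q$ and $Q'$ with indices $0,1,2,3$, and a block $Q''$ with indices $0,3$.
\end{enumerate}
Set $\pi(O)=0$. Number the other blocks $C_1,C_2,\ldots$, and set $\pi(C_i)=49\cdot3^i$. A {\it slot} is a pair $(C,j)$, where $j$ is an index of the block $C$. Its {\it position} is $\pi(C)+7j$.

For distinct blocks $C,C'$ and $0\le s\le6$, the {\it window} $(C,C',s)$ is the set of pairs of slots $(C,j),(C',j')$ with $j+j'=s$. Its position is $\pi(C)+\pi(C')+7s$. The sums $\pi(C)+\pi(C')$ over unordered pairs of blocks, equal or not, are distinct multiples of $49$. Thus a pair of slots belongs to a window if and only if their positions add up to the position of the window.

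The following table lists the {\it test windows}, each with a set of {\it forbidden offsets}. The last three rows occur once for each congruence (\ref{cong}).
$$
\begin{array}{l|l}
\mbox{test windows}&\mbox{forbidden offsets}\\ \hline
(O,P_0,1),\ (O,P_1,2)&1,2\\
(O,H_i,1),\ (H_i,P_i,2)\quad(2\le i\le q)&1,2\\
(O,H_i,2)\quad(2\le i\le q)&2\\
(P_{i_s},Q,s),\ (P_{i'_s},Q',s)\quad(s=1,2,3)&1,2\\
(Q,Q'',3)&1,2\\
(Q',Q'',3)&1,\ldots,\kappa-1
\end{array}
$$
The windows $(O,H_i,2)$ consist of three pairs. All other test windows consist of two pairs.

Let $r$ be the number of slots, and let $L$ be twice the largest position of a slot, plus $7$. Take the integers which Theorem \ref{Realize} computes from $n$, $r$ and $L$. The {\it value} of a slot with position $v$ is $e+v$ if its block is $O$, and is $\Theta+e+v$ otherwise. The value of a window is the sum of the values of the two slots in any of its pairs. For a window with position $v$ this is $\Theta+2e+v$ or $2\Theta+2e+v$.

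\begin{Definition}\label{DefS}
$\cS$ is the set of tight semigroups which contain the value of every slot, and which do not contain $\gamma+k$ whenever $\gamma$ is the value of a test window and $k$ is one of its forbidden offsets.
\end{Definition}

The set $\cS$ is finite, and is computed from $n$ and $\cE$.

\begin{Proposition}\label{Suff}
If $\cE$ has a solution in an infinite field $\kk$, then some member of $\cS$ is the semigroup of a branch in $n$-space over $\kk$.
\end{Proposition}

\begin{proof}
Let $\lambda_0,\ldots,\lambda_q$ solve the congruences. We assign a polynomial $U_{C,j}$ to each slot. In order of increasing index, these are
$$
O:\ 1,\ 1,\ 1+t;\qquad P_i:\ 1,\ 1+\lambda_it;\qquad H_i:\ 1,\ 1,\ 1+\lambda_it.
$$
For the blocks of a congruence (\ref{cong}), we set
$$
U_{Q,j}=\prod_{s\le j}(1+\lambda_{i_s}t),\qquad U_{Q',j}=\prod_{s\le j}(1+\lambda_{i'_s}t),\qquad U_{Q'',j}=U_{Q,j}.
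$$
Let $\phi_0,\ldots,\phi_{r-1}$ be the polynomials $t^{\pi(C)+7j}U_{C,j}$, beginning with those of the block $O$. They satisfy (\ref{jets}) and have degree less than $L/2$. Let $S$ be the semigroup of the branch given by Theorem \ref{Realize}. It is tight, and contains the values of all slots.

Each product $\phi_i\phi_j$ is a power of $t^7$ times a polynomial of degree at most $6$. Consider a test window with position $v$, and a forbidden offset $k$. If $v+k$ is the order of an element of $W$, then $k$ is the order of a linear combination of the products $U_{C,j}U_{C',j'}$ belonging to that window. This never happens. In the windows $(O,H_i,2)$ the three products have degree at most one. In the windows $(Q',Q'',3)$ the two products have constant term $1$ and agree modulo $t^\kappa$. In every other test window the two products are equal, with constant term $1$. By 3) of Theorem \ref{Realize}, $S\in\cS$.
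\end{proof}

\begin{Proposition}\label{Nec}
Suppose that $R$ is a Noetherian local domain of embedding dimension at most $n$, dominated by a valuation $\nu$ with $S^R(\nu)\in\cS$. Then $\cE$ has a solution in $R/\mm_R$.
\end{Proposition}

\begin{proof}
Take $x,y,z$ from 2) of Lemma \ref{Forced}. For each slot $(C,j)$ choose an element $C(j)\in R$ having the value of that slot, with $O(0)=x$, $O(1)=y$ and $O(2)=z$. Set
$$
\rho=\frac yx,\qquad\eta=\frac{xz}{y^2}-1.
$$
Then $\nu(\eta)=1$ and $z/y=\rho(1+\eta)$.

For nonzero $g,h$ in the quotient field of $R$ and $\kappa\ge1$, write $g\sim_\kappa h$ if $\nu(g/h-c)\ge\kappa$ for some unit $c$ of $R$. This is an equivalence relation which respects products and quotients. If $\gamma$ is the value of a test window, then $\gamma+1\le N_0e$. So 1) of Lemma \ref{Forced} applies to the values $\gamma$ and $\gamma+1$. In particular, if a test window consists of two pairs and has forbidden offsets $1,\ldots,\kappa-1$, then the two corresponding products are equivalent under $\sim_\kappa$.

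We claim that there are $\lambda_i\in R$, with $\lambda_0=0$ and $\lambda_1=1$, such that
\begin{equation}\label{ratio}
\frac{P_i(1)}{P_i(0)}\sim_3\rho\,(1+\lambda_i\eta)\qquad\mbox{for }0\le i\le q.
\end{equation}
For $i=0$ and $i=1$ this is given by the windows $(O,P_0,1)$ and $(O,P_1,2)$.

Suppose that $i\ge2$, and write $H=H_i$. The window $(O,H,1)$ gives $H(1)/H(0)\sim_3\rho$. The products in the window $(O,H,2)$ are $g=yH(1)$, $g'=zH(0)$ and $xH(2)$, with a common value $\gamma$. We have $g'/g\sim_3 1+\eta$. After multiplying $H(0)$ by a unit, we may assume that
$$
\nu(g'-g-g\eta)\ge\gamma+3.
$$
So $g'-g$ is an element of $R$ of value $\gamma+1$. Applying 1) of Lemma \ref{Forced} at $\gamma$, and if necessary at $\gamma+1$, we find a unit $c_1$ and an element $c_2$ of $R$ such that
$$
\nu\left(xH(2)-c_1g-c_2(g'-g)\right)\ge\gamma+2.
$$
As $\gamma+2\notin S^R(\nu)$, this value is at least $\gamma+3$. Dividing by $g$, we obtain $H(2)/H(1)\sim_3\rho(1+\lambda_i\eta)$ with $\lambda_i=c_2/c_1$. The window $(H,P_i,2)$ now gives (\ref{ratio}).

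Consider one of the congruences (\ref{cong}). The windows $(P_{i_s},Q,s)$ give $Q(s)/Q(s-1)\sim_3P_{i_s}(1)/P_{i_s}(0)$, and similarly for $Q'$. The two remaining windows give
$$
\frac{Q(3)}{Q(0)}\sim_3\frac{Q''(3)}{Q''(0)}\sim_\kappa\frac{Q'(3)}{Q'(0)}.
$$
Using (\ref{ratio}) and cancelling $\rho^3$, we find a unit $c$ of $R$ such that
$$
\prod_{s=1}^3(1+\lambda_{i_s}\eta)-c\prod_{s=1}^3(1+\lambda_{i'_s}\eta)
$$
has value at least $\kappa$. This is a polynomial in $\eta$ with coefficients in $R$. Units of $R$ have value $0$, elements of $\mm_R$ have value at least $e>3$, and $\nu(\eta)=1$. So the coefficients of $1,\eta,\ldots,\eta^{\kappa-1}$ lie in $\mm_R$. The constant term shows that $c\equiv1$ modulo $\mm_R$. Hence the residues of the $\lambda_i$ satisfy (\ref{cong}), and the proposition follows from Lemma \ref{Normal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
Take $\cS$ from Definition \ref{DefS}. Proposition \ref{Suff} shows that 1) implies 2), and Lemma \ref{Divisorial} shows that 2) implies 3). Statement 3) is a special case of 4). Proposition \ref{Nec} is the last statement of the theorem, and shows that 4) implies 1).
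\end{proof}

\section{Dependence on the residue field}\label{Fields}

\begin{proof}[Proof of Theorem \ref{Single}]
Write $C$ as a quotient of a polynomial ring over $\ZZ$, and let $\cE$ be a finite set of defining equations. The solutions of $\cE$ in a field correspond to the homomorphisms from $C$ to that field. Let $s$ be an indeterminate, and let $\kk_1$ be the quotient field of $C[s]$. This is an infinite field in which $\cE$ has a solution. By Theorem \ref{Main} there is a branch $\xi$ in $n$-space over $\kk_1$ whose semigroup $S$ is in $\cS$. Statement 2) holds for $S$ by Theorem \ref{Main}.

By Lemma \ref{Ranks} we may assume that the $\xi_i$ are polynomials in $t$. Choose a nonzero $h\in C[s]$ such that their coefficients lie in $C[s,1/h]$. Choose it also so that each nonzero matrix of Lemma \ref{Ranks}, evaluated at $\xi$, has a minor of size equal to its rank which is a unit in $C[s,1/h]$. Any homomorphism from $C[s,1/h]$ to a field preserves the ranks of these matrices. So it takes $\xi$ to a branch with semigroup $S$.

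Let $g\in C$ be a nonzero coefficient of $h$. If $\kk$ is infinite, a homomorphism $C[1/g]\rightarrow\kk$ gives a homomorphism $C[s,1/h]\rightarrow\kk$, by sending $s$ to an element which is not a root of the image of $h$. Statement 1) now follows from Lemma \ref{Divisorial}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Detect}]
For 1), apply Theorem \ref{Single} to $C=\ZZ/p\ZZ$. For 2), apply it to $C=\ZZ[\alpha]$, where $\alpha$ is an algebraic integer which generates $\kk_0$. A homomorphism from this ring to a field of characteristic zero is injective, and so extends to $\kk_0$. The first statement of 3) follows from Theorem \ref{Main}, since $\cS$ does not depend on the ring. The second follows from 2), because two number fields which embed in each other are isomorphic.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Decide}]
By Theorem \ref{Main}, we can decide whether a system $\cE$ has a solution in $\kk$ by testing the finitely many members of $\cS$. This works both for branches and for valuations dominating $\kk[[x_1,\ldots,x_n]]$.

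Conversely, Lemma \ref{Ranks} expresses the existence of a branch with a given semigroup by rank conditions on finitely many unknown coefficients. These amount to a finite disjunction of systems of equations and inequations over $\ZZ$. An inequation $h\ne0$ can be replaced with the equation $hv=1$ in a new unknown $v$.
\end{proof}

\begin{Example}\label{ExReal}
There is a numerical semigroup which is a valuation semigroup of $\CC[[x,y,z]]$ but not of $\RR[[x,y,z]]$. For each prime $p$, there is a numerical semigroup which is a valuation semigroup of $\QQ[[x,y,z]]$, but not of any three dimensional regular local ring of residue characteristic $p$.
\end{Example}

\begin{proof}
The first statement is 2) of Corollary \ref{Detect} for $\kk_0=\QQ(\sqrt{-1})$. For the second, apply Theorem \ref{Main} to the equation $p\lambda=1$, and use its last statement.
\end{proof}

\begin{Example}\label{ExUnd}
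There is an algebraic extension $\kk$ of $\QQ$ such that no algorithm decides whether a numerical semigroup is a valuation semigroup of $\kk[[x,y,z]]$.
\end{Example}

\begin{proof}
Let $\Sigma$ be a set of primes which is not recursive, and let $\kk=\QQ(\sqrt p\mid p\in\Sigma)$. For a prime $p$, the equation $\lambda^2=p$ has a solution in $\kk$ exactly when $p\in\Sigma$. So Hilbert's tenth problem over $\kk$ is undecidable, and Corollary \ref{Decide} applies.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Br} H. Bresinsky, Semigroups corresponding to algebroid branches in the plane, Proc. Amer. Math. Soc. 32 (1972), 381--384.
\bibitem{Ca} J. Castellanos, The semigroup of a space curve singularity, Pacific J. Math. 221 (2005), 227--251.
\bibitem{CDK} S.D. Cutkosky, K. Dalili and O. Kashcheyeva, Growth of rank 1 valuation semigroups, Comm. Algebra 38 (2010), 2768--2789.
\bibitem{CT1} S.D. Cutkosky and B. Teissier, Semigroups of valuations on local rings, Michigan Math. J. 57 (2008), 173--193.
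\bibitem{CT2} S.D. Cutkosky and B. Teissier, Semigroups of valuations on local rings, II, Amer. J. Math. 132 (2010), 1223--1247.
\bibitem{CV} S.D. Cutkosky and P.A. Vinh, Valuation semigroups of two dimensional local rings, Proc. London Math. Soc. 108 (2014), 350--384; arXiv:1105.1448.
\bibitem{HS} C. Huneke and I. Swanson, Integral closure of ideals, rings, and modules, Cambridge University Press, 2006.
\bibitem{K1} O. Kashcheyeva, Constructing examples of semigroups of valuations, arXiv:1507.04669.
\bibitem{K2} O. Kashcheyeva, Generating sequences of rank 1 valuations, arXiv:2407.08293.
\bibitem{M} S. MacLane, A construction for absolute values in polynomial rings, Trans. Amer. Math. Soc. 40 (1936), 363--395.
\bibitem{Mn} N.E. Mn\"ev, The universality theorems on the classification problem of configuration varieties and convex polytopes varieties, Topology and geometry, Rohlin Seminar, Lecture Notes in Math. 1346, Springer, 1988, 527--543.
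\bibitem{Mo} M. Moghaddam, Realization of a certain class of semi-groups as value semi-groups of valuations, arXiv:0805.4056.
\bibitem{Mon} R. Montgomery, The honest embedding dimension of a numerical semigroup, arXiv:2403.00588.
\bibitem{O} OpenAI, Hilbert's tenth problem over the rational numbers, preprint, September 2026, github.com/openai/math.
\bibitem{S} M. Spivakovsky, Valuations in function fields of surfaces, Amer. J. Math. 112 (1990), 107--156.
\bibitem{T1} B. Teissier, Appendix to O. Zariski, The moduli problem for plane branches, University Lecture Series 39, Amer. Math. Soc., 2006.
\bibitem{T2} B. Teissier, Valuations, deformations, and toric geometry, Valuation theory and its applications II, Fields Inst. Commun. 33, Amer. Math. Soc., 2003, 361--459.
\bibitem{V} R. Vakil, Murphy's law in algebraic geometry: badly-behaved deformation spaces, Invent. Math. 164 (2006), 569--590.
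\end{thebibliography}

\end{document}
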